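\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\Del}{{\Delta}}
\newcommand{\sig}{{\sigma}}
\newcommand{\vr}{{\varrho}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
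\title{Nonconventional central limit theorems without mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove central limit theorems (CLT's) for the random functions
\[
\cS_N(t)=N^{-\frac12}\sum_{n=1}^{[Nt]}F(\xi_{q_1(n,N)},\dots,\xi_{q_\ell(n,N)}),\qquad \ell\geq2,
\]
where $F$ is centered in each variable and the polynomials $q_i$ satisfy a separation condition, as $n,2n,\dots,\ell n$ do. When $F$ is a product of $L^2$ functions with square summable covariances, the CLT holds for every absolutely regular sequence $\{\xi_n\}$, with no rate of mixing. The ordinary CLT is false under these hypotheses. For $\phi$-mixing sequences, finite variance of the factors alone yields the functional CLT, which is the nonconventional counterpart of the Ibragimov--Iosifescu conjecture. We also obtain the CLT for $\sum_nF(T^nx,\dots,T^{\ell n}x)$, with H\"older continuous $F$ centered in each variable, for every exponentially mixing volume preserving $C^2$ diffeomorphism $T$. No rate of multiple mixing is assumed. Examples show that the exponents in our conditions are optimal.
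\end{abstract}
\maketitle

\section{Introduction}
The averages $\frac1N\sum_{n\le N}f_1(T^nx)\cdots f_\ell(T^{\ell n}x)$ entered ergodic theory with Furstenberg's work on multiple recurrence \cite{Fur}. His theorem that they converge to the product of the integrals needs only weak mixing, which is a qualitative property.

The fluctuations of such ``nonconventional'' averages have so far been studied under quantitative hypotheses. Functional CLT's were proved by Kifer \cite{Kif} and by Kifer and Varadhan \cite{KV}. Hafouta and Kifer treated arbitrary polynomial times \cite{HK} and linear arrays \cite{book}, and Hafouta \cite{Haf} treated classes of bivariate polynomials $q_i(n,N)$. In \cite{Haf}, for instance, one needs more than four moments and $\phi$-mixing coefficients of order $n^{-\theta}$ with $\theta>4$. The hypotheses in all these works imply the ordinary CLT, which is the case $\ell=1$. For smooth systems the general tool is exponential mixing of all orders \cite{BG}. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR} asked whether this property follows from exponential mixing, and \cite{Tails} derives it under an additional exponential bound on the tails of the Pesin sets.

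In this paper we will show that the genuinely nonconventional part of these sums needs less mixing than an ordinary sum does. Here is the simplest case. Let $\{X_n\}$ be a centered, stationary, absolutely regular sequence whose covariances $c(k)$ are square summable. Then for every $\ell\geq2$,
\begin{equation}\label{simple}
N^{-\frac12}\sum_{n=1}^NX_nX_{2n}\cdots X_{\ell n}\Longrightarrow
\mathcal N\Big(0,\sum_{k\in\bbZ}c(k)c(2k)\cdots c(\ell k)\Big).
\end{equation}
No mixing rate and no moment beyond the second is required, and we do not even assume that the summands are integrable. For $\ell=1$ the statement is false, even for bounded and pairwise independent $X_n$'s \cite{Br89}.

Our results cover every aperiodic positive Harris recurrent Markov chain, and they apply to intermittent maps in a range where the ordinary sums have stable limits. For $\phi$-mixing sequences the condition on the covariances holds automatically and we get the invariance principle. The corresponding statement for $\ell=1$, with normalization by the standard deviation when it tends to infinity, is the conjecture of Ibragimov and Iosifescu (see \cite{Br}). The method also applies to all exponentially mixing volume preserving $C^2$ diffeomorphisms, with zero Lyapunov exponents allowed.

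Two facts lie behind these results. The first is that the joint law of the past and the future is dominated by a constant multiple of the product law on a fixed event of large probability. The ergodic theorem then supplies decoupling times at all large scales simultaneously, and this replaces a mixing rate. The second is that, for a product of independent stationary sequences, each factor spreads out the spectrum of the others. A martingale approximation is therefore needed only in an $L^p$ sense over all frequencies, and not at the frequency $0$.

Martingale approximation is due to Gordin \cite{Gor}. The Fourier description of it that we use comes from the CLT of Peligrad and Wu \cite{PW} for almost every frequency (see also \cite{CC}). Our covariance condition is modelled on the one of Breuer and Major \cite{BM} for Gaussian sequences. In the smooth case we take from \cite{DKR} the idea of working at exponentially small scales, where growth in the neutral directions is harmless.

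\section{Limit theorems without mixing rates}\label{Sec2}
\subsection{Preliminaries}
Let $T$ be an invertible measure preserving transformation of a probability space $(\Om,\cF,P)$. Let $\ell\geq2$, and let $q_1(n,N),\dots,q_\ell(n,N)$ be polynomials with nonnegative integer coefficients, each of which depends on $n$. We usually omit $N$ from the notation. For a measurable $F:\Om^\ell\to\bbR$ set
\[
F_n=F(T^{q_1(n)}\om,\dots,T^{q_\ell(n)}\om),\qquad
\tilde F_n=F(T^{q_1(n)}\om_1,\dots,T^{q_\ell(n)}\om_\ell),
\]
where $\om_1,\dots,\om_\ell$ are independent with law $P$. For an interval of integers $J\subset[1,N]$ put $S_J=\sum_{n\in J}F_n$ and $\tilde S_J=\sum_{n\in J}\tilde F_n$, and let $\cS_N(t)=N^{-1/2}S_{[1,Nt]}$, $0\le t\le1$.

We will say that $F$ \emph{satisfies the CLT} if the limit
\begin{equation}\label{sigma}
\sig^2(F)=\lim_{N\to\infty}N^{-1}\bbE\tilde S_{[1,N]}^2
\end{equation}
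exists and the finite dimensional distributions of $\cS_N$ converge to those of $\sig(F)W$, where $W$ is a standard Brownian motion. We call $F$ \emph{degenerate} if its integral with respect to each single variable vanishes. The basic example is a product $f_1\otimes\dots\otimes f_\ell$ of centered functions.

For a centered $f\in L^2(P)$ let $c_f(k)=\bbE[f\cdot f\circ T^k]$. In all the systems considered below the $c_f(k)$'s are the Fourier coefficients of a spectral density $\varphi_f\in L^1[0,1]$ (see Section \ref{Approx}).

\begin{assumption}\label{Spec}
The functions $f_1,\dots,f_\ell\in L^2(P)$ are centered, and $\varphi_{f_i}\in L^{p_i}$ for some $p_i\in[1,2]$ with $\sum_{i=1}^\ell(1-1/p_i)\geq1$.
\end{assumption}
This holds as soon as two of the $f_i$'s have square summable covariances.

\subsection{Classes of polynomials}
Write $q_i'=\partial q_i/\partial n$. The following condition is imposed everywhere except in Section \ref{Sharp}. It says that the graphs of the $q_i$'s meet transversally.

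\begin{assumption}\label{Sep}
There are $c,K>0$ and sets $Z_N\subset\{0,\dots,N\}$ with $0\in Z_N$ and $|Z_N|\le K$ such that, with $\Del(n)=\dist(n,Z_N)$,
\[
|q_i(n)-q_j(n)|\geq c\,\Del(n)\,q_i'(n)
\]
for all large $N$, all $i\ne j$ and all $1\le n\le N$ with $\Del(n)\geq K$.
\end{assumption}
It is satisfied in each of the following cases.
\begin{enumerate}
\item The $q_i$'s depend only on $n$ and have pairwise distinct leading terms. Here $Z_N=\{0\}$.
\item We have $q_i=a_in+b_i(N)$, and no difference $q_i-q_j$, $i\neq j$, is constant.
\item For $i\ne j$ and $k=\max(\deg q_i,\deg q_j)$, the polynomial $\lim_N N^{-k}(q_i-q_j)(Ny,N)$ has only simple zeros in $y\in[0,1]$.
\end{enumerate}
In the last two cases $Z_N$ consists of $0$ and the points of $\{0,\dots,N\}$ nearest to the real zeros of the differences $q_i-q_j$. In (3) one uses that the limit holds locally in $C^1$ and that $q_i',q_j'=O(N^{k-1})$.

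\subsection{Absolutely regular sequences}
In the first setting, which we call \emph{setting A}, $\{\xi_n:n\in\bbZ\}$ is a strictly stationary sequence in a standard Borel space and $T$ is the shift on its path space. Let $\cF_{k,l}=\sig\{\xi_n:k\le n\le l\}$. Let $\pi_n$ be the joint law of $(\xi_k)_{k\le0}$ and $(\xi_k)_{k\geq n}$, and let $\pi_n'$ be the product of their laws. We assume that the sequence is absolutely regular, that is,
\[
\beta(n)=\sup_A|\pi_n(A)-\pi'_n(A)|\to0 .
\]
This is weaker than $\phi$-mixing, which means that $\phi(n)=\sup|P(B|A)-P(B)|\to0$, the supremum being over $A\in\cF_{-\infty,0}$ with $P(A)>0$ and $B\in\cF_{n,\infty}$.

\begin{theorem}\label{Main}
Let $\{\xi_n\}$ be absolutely regular and let Assumption \ref{Spec} hold. Suppose either that all the $f_i$'s are functions of $\xi_0$, or that all of them are bounded and $\|f_i-\bbE[f_i|\cF_{-r,r}]\|_{L^1}=o(r^{-1/2})$. Then $f_1\otimes\dots\otimes f_\ell$ satisfies the CLT.
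\end{theorem}

\begin{theorem}\label{Phi}
Let $\{\xi_n\}$ be $\phi$-mixing and let $F=f_1\otimes\dots\otimes f_\ell$, where the $f_i$'s are arbitrary centered square integrable functions of $\xi_0$. Then $\cS_N$ converges to $\sig(F)W$ in distribution in the Skorokhod space $D[0,1]$.
\end{theorem}

For functions which are not products we have the following result. The classical condition for bounded ordinary sums is $\sum\beta(n)<\infty$.

\begin{theorem}\label{Bdd}
If $\sum_n\beta(n)^\ell<\infty$, then every bounded degenerate Borel function of $(\xi_0(\om_1),\dots,\xi_0(\om_\ell))$ satisfies the CLT.
\end{theorem}

\subsection{Volume preserving diffeomorphisms}
In \emph{setting B}, $\Om$ is a closed Riemannian manifold, $P$ is its normalized volume, $T$ is a $C^2$ diffeomorphism, and $q_i=a_in$ with $0<a_1<\dots<a_\ell$. We call $T$ exponentially mixing if for every $\kappa\in(0,1]$ there are $C,c_\kappa>0$ with
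\begin{equation}\label{EM}
|\mathrm{Cov}(f,g\circ T^n)|\le Ce^{-c_\kappa n}\|f\|_{\kappa}\|g\|_{\kappa},\qquad n\geq0,
\end{equation}
where $\|\cdot\|_\kappa$ is the H\"older norm. By interpolation this is equivalent to exponential mixing for smooth functions (see \cite{DKR}).

\begin{theorem}\label{Smooth}
(i) If $T$ is exponentially mixing, then every degenerate H\"older continuous $F$ satisfies the CLT.

(ii) If $T$ is mixing and has no zero Lyapunov exponents, then $f_1\otimes\dots\otimes f_\ell$ satisfies the CLT for all H\"older continuous $f_i$'s satisfying Assumption \ref{Spec}.
\end{theorem}
From now on setting B includes the hypothesis on $T$ from (i) or from (ii).

\begin{remark}\label{VarRem}
In all four theorems the variance is explicit. If $q_i=a_in+b_i(N)$ for all $i$, then
\[
\sig^2(F)=\sum_{k\in\bbZ}\int F\cdot F\circ(T^{a_1k}\times\dots\times T^{a_\ell k})\,dP^\ell,
\]
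which for products equals $\sum_k\prod_ic_{f_i}(a_ik)$. Otherwise $\sig^2(F)=\int F^2dP^\ell$.
\end{remark}

\begin{remark}
An arbitrary $F$ is the sum of its mean $\bar F$, of centered functions $g_i$ of one variable, and of degenerate functions of at least two variables. Suppose that $F$ is a bounded function of the zero coordinates and $\sum\beta(n)^2<\infty$, or that $F$ is H\"older continuous and $T$ is exponentially mixing. Then
\[
N^{-\frac12}\Big(S_{[1,N]}-N\bar F-\sum_{i}\sum_{n\le N}g_i\circ T^{q_i(n)}\Big)
\]
is tight, so all larger fluctuations come from the one variable sums. We prove nothing about these sums, and we claim convergence in $D[0,1]$ only in Theorem \ref{Phi}.
\end{remark}

\subsection{Outline of the proofs}
We never estimate moments of $S_J$, since without a mixing rate they may be dominated by rare events. In Section \ref{Sec3} we bound the tails of $S_J$ by those of $\tilde S_J$. It follows that a bounded number of intervals of length $\del N$ can be discarded, even near the points where two polynomials cross. In Section \ref{Sec4} we prove the CLT for sums in which each of finitely many blocks of time carries its own independent copy of the system. Section \ref{Sec5} combines the two. The decoupling inequality for diffeomorphisms is proved in Section \ref{Sec6}.

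\section{Decoupling estimates}\label{Sec3}
In setting A put $\eta_r=(\xi_k)_{|k|\le r}$. In setting B let $\kappa$ be a H\"older exponent of $F$, and let $\eta_r(\om)$ be the cell containing $\om$ in a finite partition of diameter at most $r^{-1/\kappa}$. Using cubes in coordinate charts, we choose the partition so that the points whose $t$-ball meets two cells have measure at most $Cr^Ct$.

In each of our theorems there are functions $F^{[r]}$ of $(\eta_r(\om_1),\dots,\eta_r(\om_\ell))$ such that
\begin{equation}\label{loc}
\|F-F^{[r]}\|_{L^1(\nu)}=o(r^{-1/2})
\end{equation}
uniformly over the laws $\nu$ on $\Om^\ell$ whose marginals equal $P$. We write $S^{[r]}_J$ and $\tilde S^{[r]}_J$ for the corresponding sums.

\subsection{Decoupling times}
We denote the law of a random element $Y$ by $P_Y$.

\begin{proposition}\label{Dom}
Let $H\geq3$ be an integer. There are an event $G$ with $P(G)>0.9$ and a constant $C$ with the following property. Set
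\[
G_r=G\cap T^{-r}G\cap T^{-Hr}G,
\]
$Y=(\eta_r\circ T^{-k})_{2r\le k\le Hr}$ and $Y'=(\eta_r\circ T^{k})_{2r\le k\le Hr}$. Then for all large $r$ and all measurable $A$,
\begin{equation}\label{dom}
P\big(G_r\cap\{(Y,Y')\in A\}\big)\le C\,(P_Y\times P_{Y'})(A)+1/r.
\end{equation}
In setting A the restriction $k\le Hr$ can be dropped.
\end{proposition}
\begin{proof}[Proof in setting A]
Fix $m$ with $\beta(m)<1/20$. By the Hahn decomposition there is a set $\Gamma$ such that $\pi_m\le2\pi_m'$ on $\Gamma$ and $\pi_m\geq2\pi'_m$ on $\Gamma^c$. Then
\[
\pi_m(\Gamma^c)\le2(\pi_m-\pi_m')(\Gamma^c)<1/10 .
\]
Take $G=\{((\xi_k)_{k\le0},(\xi_k)_{k\geq m})\in\Gamma\}$, $C=2$ and $r\geq m$.
\end{proof}

Let $E(\tau,w,r)$ be the event that $T^t\om\in G_r$ for at least half of the integers $t\in[\tau,\tau+w)$.

\begin{lemma}\label{Birk}
Fix $C_1$ and $\tau_0\in\bbZ$. The probability that $E(\tau,w,r)$ occurs simultaneously for all $w\geq r\geq L$ and $|\tau-\tau_0|\le C_1w$ does not depend on $\tau_0$ and tends to $1$ as $L\to\infty$.
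\end{lemma}
\begin{proof}
By stationarity we can take $\tau_0=0$. Apply the ergodic theorem to $T$ and to $T^{-1}$. Almost surely, for all large $w$, the frequency of visits to $G$ exceeds $5/6$ in every interval of length $w$ within distance $(C_1+H)w$ of $0$. We use this for the three intervals starting at $\tau$, $\tau+r$ and $\tau+Hr$.
\end{proof}

\begin{lemma}\label{Multi}
Let $r$ be large, and let $V_1,\dots,V_s$ be intervals of integers with $\min V_{a+1}-\max V_a\geq5w_a$, where $w_a\geq r$. In setting B assume also that $\max V_s-\min V_1\le Hr$. Put $Y_a=(\eta_r\circ T^k)_{k\in V_a}$ and $E=\bigcap_{a<s}E(\max V_a+2w_a,w_a,r)$. Then for all measurable $A$,
\[
P\big(E\cap\{(Y_1,\dots,Y_s)\in A\}\big)\le C_s\Big(\big((P_{Y_1}\times\dots\times P_{Y_s})(A)\big)^{1/s}+1/r\Big).
\]
\end{lemma}
\begin{proof}
Let $\nu_a$ be the law of $(Y_1,\dots,Y_a)$. We shift (\ref{dom}) by $t$ and average over $t\in[\max V_a+2w_a,\max V_a+3w_a)$. This gives, for every $B$,
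\begin{equation}\label{onecut}
P\big(E\cap\{(Y_1,\dots,Y_{a+1})\in B\}\big)\le2C(\nu_a\times P_{Y_{a+1}})(B)+2/r.
\end{equation}
Given $R\geq1$, choose $B_a$ so that $\nu_{a+1}\le R\,\nu_a\times P_{Y_{a+1}}$ outside $B_a$ and the reverse inequality holds on $B_a$. Then $(\nu_a\times P_{Y_{a+1}})(B_a)\le1/R$. Outside all the $B_a$'s we have, by induction, $\nu_s\le R^{s-1}P_{Y_1}\times\dots\times P_{Y_s}$. Let $p$ be the product measure of $A$. By (\ref{onecut}) the probability in question is at most
\[
R^{s-1}p+2s(C/R+1/r).
\]
Take $R=p^{-1/s}$, or let $R\to\infty$ if $p=0$.
\end{proof}

\subsection{Sums over small intervals}
Let $k^*$ be the maximal degree of the $q_i$'s. Each $q_i'$ is nondecreasing on $[0,\infty)$ and is at least $1$ on $[1,\infty)$. Moreover $q_i'(bx)\le b^{k^*}q_i'(x)$ for $b\geq1$.

Put $\Del(J)=\min_J\Del$ and $c_0=\min(1,c)2^{-k^*-1}$. We call an interval $J$ \emph{short} if $\Del(J)\geq K$ and $|J|\le c_0\Del(J)$. The \emph{windows} of $J$ are the intervals $[\min q_i(J),\max q_i(J)]$.

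Let $J=[n,n']$ be short, and let $z\in Z_N$ be nearest to $J$. Since $0\in Z_N$, we have $\Del(J)\le n$, $n'\le2n$ and $z\le3n$. Hence $q_i(n')-q_i(n)\le\frac c2\Del(J)q_i'(n)$. By Assumption \ref{Sep}, if $q_j(n)>q_i(n)$ then
\begin{equation}\label{gap}
q_j(n)-q_i(n')\geq\tfrac c2\Del(J)q_i'(n),
\end{equation}
so the windows are disjoint. We also have
\begin{equation}\label{cone}
|q_i(n')-q_i(z)|\le2\cdot3^{k^*}\Del(J)q_i'(n).
\end{equation}

Define
\[
\|F\|_*^2=\sup_{N,\,J\subset[1,N]}|J|^{-1}\bbE\tilde S_J^2 .
\]
Let $M_J$ and $\tilde M_J$ be the maxima of $|S_{J'}|$ and of $|\tilde S_{J'}|$ over the intervals $J'\subset J$.

\begin{proposition}\label{Small}
Let $F$ be as in one of our theorems, with $\|F\|_*<\infty$. Then for every $x>0$,
\[
\lim_{\del\to0}\limsup_{N\to\infty}\max_{|I|\le\del N}P(|S_I|>x\sqrt N)=0,
\]
where $I$ ranges over subintervals of $[1,N]$. If $F^{[r]}=F$ and $P(\tilde M_J>y)\le C|J|^{1/2}/y$ for all $J$ and $y>0$, then the same is true with $M_I$ in place of $|S_I|$.
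\end{proposition}
\begin{proof}
Fix a large $L$. At most $2KL$ indices have $\Del(n)<L$. Each $F_n$ is either bounded or a product of $\ell$ variables with fixed laws, so these indices contribute $o(\sqrt N)$ in probability.

For $j\geq0$ with $2^jL\le N$, the set $\{n\in I:2^jL\le\Del(n)<2^{j+1}L\}$ is a disjoint union of at most $C$ short intervals. Here and below $C$ does not depend on $j,L,\del$ or $N$. Each of these intervals $J$ has $|J|\le u_jN$, where $u_j=\min(2^{j+1}L/N,\del)$. For such a $J$ take
\[
r=[c\Del(J)/10],\qquad w_i=[c\Del(J)q_i'(\min J)/10].
\]
By (\ref{gap}), Lemma \ref{Multi} applies to the windows of $J$ in their increasing order, with $w_i$ attached to the gap after the $i$-th window. In setting B the windows lie in $[0,2a_\ell\Del(J)]$, so one value of $H$ serves for all $J$.

By (\ref{cone}), all the events $E$ arising in this way contain a single event $E_N$ with $P(E_N)\geq1-\ve(L)$, where $\ve(L)\to0$ as $L\to\infty$. Indeed, it suffices to apply Lemma \ref{Birk} with the at most $\ell K$ values $\tau_0=q_i(z)$, $z\in Z_N$.

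Since $|J|\le Cr$, (\ref{loc}) yields
\[
\bbE|S_J-S_J^{[r]}|+\bbE|\tilde S^{[r]}_J|\le C|J|^{1/2}.
\]
The Markov inequality and Lemma \ref{Multi} now give
\[
P\big(E_N\cap\{|S_J|>2u_j^{1/4}\sqrt N\}\big)\le C\big(u_j^{1/(4\ell)}+2^{-j}/L\big).
\]
For every $a>0$ we have $\sum_ju_j^a\le C_a\del^a\log(2/\del)$. We sum over $J$ and let $N\to\infty$, then $\del\to0$, and then $L\to\infty$. The proof for $M_I$ is the same, because $M$ is subadditive under subdivision of intervals.
\end{proof}

\section{Sums over independent copies}\label{Sec4}
In both settings $T$ is a $K$-automorphism. This means that there are increasing $\sig$-algebras $\cF_k=T^{-k}\cF_0$ which generate $\cF$ and have trivial intersection. In setting A we take $\cF_0=\cF_{-\infty,0}$. In setting B the system is Bernoulli, by \cite{DKR} in case (i) and by \cite{Pes} in case (ii). In particular, $T$ is mixing of all orders.

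\subsection{Approximation and the limiting variance}\label{Approx}
Let $\cK=L^2(\cF_0)\ominus L^2(\cF_{-1})$. Every centered $f\in L^2$ has an orthogonal expansion $f=\sum_{j\in\bbZ}D_j\circ T^j$ with $D_j\in\cK$. Consider the function
\[
A_f(\theta)=\sum_jD_je^{2\pi\mathrm{i}j\theta}
\]
with values in the complexification of $\cK$. By Parseval's identity $\varphi_f=\|A_f\|^2$ is the spectral density of $f$, and so $\|\varphi_f\|_{L^p}=\|A_f\|_{L^{2p}}^2$.

We call $\Phi\in L^2(P^\ell)$ \emph{elementary} if it is a finite sum of products of centered functions with finite expansions. Let $\cE$ be the space of limits of elementary functions in the norm $\|\cdot\|_*$. It is invariant under $T\times\dots\times T$.

Let $\Phi$ be elementary. There is an $m$ such that $\tilde\Phi_n$ and $\tilde\Phi_{n'}$ are orthogonal whenever $|q_i(n)-q_i(n')|>2m$ for some $i$. If all the $q_i'$ are constants, then $\{\tilde\Phi_n\}$ is stationary. Otherwise $q_i'(n)\geq n$ on $[1,N]$ for some $i$, and the $\tilde\Phi_n$ with $n>2m$ are orthogonal. In both cases
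\begin{equation}\label{varJ}
\bbE\Big(\sum_{n\in J}\tilde\Phi_n\Big)^2=\sig^2(\Phi)|J|+O(1)
\end{equation}
uniformly in $J$ and $N$, with $\sig^2(\Phi)$ as in Remark \ref{VarRem}. Hence the limit (\ref{sigma}) exists for all $F\in\cE$, and $|\sig(F)-\sig(\Phi)|\le\|F-\Phi\|_*$.

\begin{lemma}\label{InE}
The functions $F$ in Theorems \ref{Main}, \ref{Phi}, \ref{Bdd} and \ref{Smooth} belong to $\cE$.
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_\ell$ be centered and let $s_i\in[1,\infty]$ satisfy $\sum1/s_i\geq1$. Each $q_i$ is injective in $n$, so the H\"older inequality gives
\begin{equation}\label{holder}
\|g_1\otimes\dots\otimes g_\ell\|_*^2\le\sup_{N,n}\sum_{n'}\prod_i|c_{g_i}(q_i(n')-q_i(n))|\le\prod_i\|c_{g_i}\|_{\ell^{s_i}}.
\end{equation}
If $1/s_i=1-1/p_i$ with $p_i\in[1,2]$, then the right hand side is at most $\prod_i\|A_{g_i}\|^2_{L^{2p_i}}$ by the Hausdorff--Young inequality.

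Under Assumption \ref{Spec} the Fej\'er means of $A_{f_i}$ converge to it in $L^{2p_i}$, and they correspond to functions with finite expansions. By multilinearity $f_1\otimes\dots\otimes f_\ell\in\cE$. This covers Theorems \ref{Main} and \ref{Smooth}(ii).

A $\phi$-mixing sequence is completely regular, which means that the maximal correlation between its past and its distant future tends to $0$. By the theorem of Helson and Sarason \cite{HS} (see also \cite[Chapter V]{IR}), the spectral density of a completely regular sequence is in $L^p$ for all $p<\infty$. Thus Assumption \ref{Spec} holds in Theorem \ref{Phi}.

Next consider Theorem \ref{Bdd}. Let $\mu$ be the law of $\xi_0$ and $\mu_k$ the law of $(\xi_0,\xi_k)$. By degeneracy, with $k_i=q_i(n')-q_i(n)$,
\[
\bbE\tilde F_n\tilde F_{n'}=\int F(x)F(y)\prod_id(\mu_{k_i}-\mu\times\mu)(x_i,y_i).
\]
For $n\ne n'$ its absolute value is at most $\|F\|_\infty^2(2\beta(|n-n'|))^\ell$, and it is always at most $\|F\|_2^2$. The conditional expectations of $F$ on $\ell$-th powers of finer and finer finite partitions are degenerate and uniformly bounded, and they converge to $F$ in $L^2$. By dominated convergence they converge in $\|\cdot\|_*$.

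It is therefore enough to treat products of bounded centered functions $f_i$ of $\xi_0$. Let $g_i=\bbE[f_i|\cF_{-m}]$. Then $f_i-g_i$ has a finite expansion, and for $k\geq0$,
\[
|c_{g_i}(k)|=|\bbE[g_i\cdot f_i\circ T^k]|\le2\|f_i\|_\infty^2\beta(m+k).
\]
Similarly $c_{f_i}(k)=O(\beta(k))$. We use (\ref{holder}) with $s_i=\ell$ and let $m\to\infty$.

Finally consider Theorem \ref{Smooth}(i). Integrating first over $\om_1$ and using (\ref{EM}), we get $\|F\|_*\le C\|F\|_{\kappa/2}$ for every degenerate $F$. A $\kappa$-H\"older function is a limit in $\|\cdot\|_{\kappa/2}$ of finite sums of products of smooth functions, and centering in each variable is continuous in this norm. Products of centered smooth functions satisfy Assumption \ref{Spec}, so $F\in\cE$.
\end{proof}

This also proves Remark \ref{VarRem}. When $\{\tilde F_n\}$ is stationary, the bounds above show that its covariances are summable. In the other case we pass to the limit from elementary functions, using $\|\cdot\|_2\le\|\cdot\|_*$.

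\subsection{A martingale CLT}\label{Mart}
Fix real numbers $h_1,\dots,h_s$. Suppose that for each $N$ in a sequence we have intervals $J_1<\dots<J_s$ in $[1,N]$ and a partition of $\bbZ$ into finitely many intervals, called \emph{blocks}, such that:
\begin{enumerate}
\item the distances between the $J_a$'s tend to $\infty$, and $N^{-1}\sum_ah_a^2|J_a|\to v$;
\item for each $a$ the $\ell$ windows of $J_a$ lie in distinct blocks, and their distances from the ends of these blocks tend to $\infty$.
\end{enumerate}
Attach to the blocks independent points with law $P$, and let $\om(t)$ be the point attached to the block containing $t$. Set
\[
\Sigma_N^*(F)=N^{-\frac12}\sum_ah_a\sum_{n\in J_a}F\big(T^{q_1(n)}\om(q_1(n)),\dots,T^{q_\ell(n)}\om(q_\ell(n))\big).
\]
On each $J_a$ the summands have the joint law of the $\tilde F_n$'s. Different $J_a$'s may share blocks.

\begin{proposition}\label{Star}
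For every $F\in\cE$, $\Sigma_N^*(F)$ converges in distribution to $\mathcal N(0,v\sig^2(F))$.
\end{proposition}
\begin{proof}
Since $\|\Sigma_N^*(F)\|_2\le\|F\|_*\sum|h_a|$, we may assume that $F$ is elementary. Let all its expansions be supported in $|j|\le m$.

The function $q(n)=\max_iq_i(n)$ is strictly increasing. In every product occurring in the $n$-th summand, we expand the factor evaluated at time $q(n)$ as $\sum_{|j|\le m}D_j\circ T^j$. The resulting terms have the form
\[
X\cdot D_j(T^t\om(t)),\qquad t=q(n)+j,
\]
where $X$ depends only on the points attached to earlier blocks. Let $d_t$ be the sum of the terms with a given $t$, so that $\Sigma_N^*(F)=N^{-1/2}\sum_td_t$.

Consider the filtration whose $t$-th $\sig$-algebra is generated by the points attached to the blocks before $t$ and by the events $\{\om(t)\in B\}$, $B\in\cF_t$. The $d_t$'s are martingale differences for it. There are $O(N)$ terms, a bounded number for each $t$, and each term has one of finitely many square integrable laws. Hence $N^{-1}\bbE\max_td_t^2\to0$. For large $N$ different $J_a$'s give different $t$'s, so (\ref{varJ}) shows that $N^{-1}\sum\bbE d_t^2\to v\sig^2(F)$. By McLeish's theorem \cite{McL} it remains to show that
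\begin{equation}\label{QV}
N^{-1}\sum_t(d_t^2-\bbE d_t^2)\to0\quad\text{in }L^1 .
\end{equation}

We treat each $J_a$ separately. Its contribution to $\sum d_t^2$ is $\sum_{n\in J_a}U_n$. Here $U_n$ is a sum of boundedly many products of a term with index $n$ and a term with index $n'$, where $|n-n'|\le2m$. Replace the finitely many $L^2$ functions involved by bounded approximations. By the Cauchy--Schwarz inequality and independence of the factors in each term, this changes $U_n$ by a uniformly small amount in $L^1$.

If $n''>n$, then in each of the $\ell$ independent copies the times appearing in $U_{n''}$ exceed those appearing in $U_n$ by at least $n''-n-6m$. So $\mathrm{Cov}(U_n,U_{n''})\to0$ uniformly as $n''-n\to\infty$, by mixing of order four. To see the uniformity, pass to a subsequence along which each difference of times is constant or unbounded in absolute value. The Chebyshev inequality gives (\ref{QV}).
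\end{proof}

\section{Proof of the limit theorems}\label{Sec5}
\subsection{Finite dimensional distributions: Theorems \ref{Main}, \ref{Bdd} and \ref{Smooth}}
By the Cram\'er--Wold device it suffices to show that, for every step function $h$ on $[0,1]$,
\[
N^{-\frac12}\sum_{n\le N}h(n/N)F_n\Longrightarrow\mathcal N\Big(0,\sig^2(F)\int_0^1h^2\Big).
\]

\emph{Construction of the blocks.} Fix a small $\del_1>0$ and discard the $n$'s with $\Del(n)<\del_1N$. They form at most $K$ intervals of length at most $3\del_1N$. Divide the rest into short intervals, whose number is bounded in terms of $\del_1$. Let $\cT$ be the set of endpoints of all their windows, and cut $\bbZ$ into blocks at the points of $\cT$.

For $\tau\in\cT$ let $x_{i,\tau}$ be the point of the real interval $[1,N]$ at which $|q_i-\tau|$ is minimal. Fix a small $\del_2>0$. Discard also the $n$'s within distance $\del_2N$ of some $x_{i,\tau}$, or of a jump of $h(\cdot/N)$. The number of intervals discarded in this step is bounded independently of $\del_2$ and $N$.

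Choose first $\del_1$ and then $\del_2$ small. Then the discarded indices form an arbitrarily small proportion of $[1,N]$. By Proposition \ref{Small} and Lemma \ref{InE}, their contribution to the normalized sum is arbitrarily small in probability.

The remaining indices form intervals $J_1<\dots<J_s$ at mutual distances at least $\del_2N$. On each $J_a$ the function $h(\cdot/N)$ has a constant value $h_a$. Each $J_a$ lies in one of the short intervals, because their endpoints are among the $x_{i,\tau}$'s. Since $q_i'\geq1$, the windows of $J_a$ are at distance at least $\del_2N$ from $\cT$, and they lie in distinct blocks by (\ref{gap}).

Every subsequence has a further one along which the conditions of Section \ref{Mart} hold, with $v$ close to $\int h^2$. It is enough to show that along it
\[
\Sigma_N(F)=N^{-\frac12}\sum_ah_a\sum_{n\in J_a}F_n\Longrightarrow\mathcal N(0,v\sig^2(F)).
\]
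Put $r=[\del_2N/5]$. By (\ref{loc}), replacing $F$ by $F^{[r]}$ changes $\Sigma_N$ and $\Sigma^*_N$ by $o(1)$ in $L^1$.

\emph{Setting A.} The number of blocks is bounded. Hence the laws of $\Sigma_N(F^{[r]})$ and $\Sigma_N^*(F^{[r]})$ differ by $O(\beta(r))$ in total variation, and Proposition \ref{Star} completes the proof.

\emph{Setting B.} Here we only have Lemma \ref{Multi}, which transfers events of small probability. We produce such an event by moving the origin of time.

Let $F^{(k)}=F\circ(T\times\dots\times T)^k$, so that $\Sigma_N(F^{(k)})=\Sigma_N(F)\circ T^k$. Apply Proposition \ref{Star} to linear combinations of the $F^{(k)}$'s. It shows that the variables $\Sigma_N^*(F^{(k)})$, $k\geq0$, converge jointly to a centered stationary Gaussian sequence $\{\zeta_k\}$. For elementary $F$,
\[
\bbE\zeta_0\zeta_k=v\sum_{j}\int F\cdot F\circ(T^{a_1j+k}\times\dots\times T^{a_\ell j+k})\,dP^\ell ,
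\]
and this vanishes for large $k$ because $a_1\ne a_2$. By approximation, $\bbE\zeta_0\zeta_k\to0$ for every $F\in\cE$. Therefore $\{\zeta_k\}$ is ergodic.

Let $\psi$ be a bounded Lipschitz function and let $\ve>0$. We obtain
\begin{equation}\label{conc}
\lim_{R\to\infty}\limsup_{N\to\infty}P\Big(\Big|\frac1R\sum_{k<R}\psi(\Sigma_N^*(F^{(k)}))-\bbE\psi(\zeta_0)\Big|>\ve\Big)=0.
\end{equation}
After $F$ is replaced by $F^{[r]}$, this event depends on the values of $\eta_r$ on one interval of times in each block which is used. For large $N$ these intervals are at least $5r$ apart and lie in $[0,Hr]$, where $H$ depends only on $\del_2$ and $a_\ell$.

Apply Lemma \ref{Multi} with $w_a=r$. Its constant does not depend on $R$, and $P(E)\to1$ by Lemma \ref{Birk}. Hence (\ref{conc}) holds with $\Sigma_N$ in place of $\Sigma_N^*$. All the $\Sigma_N(F^{(k)})$'s have the same law, so taking expectations gives $\bbE\psi(\Sigma_N(F))\to\bbE\psi(\zeta_0)$.\qed

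\subsection{Tightness: Theorem \ref{Phi}}
The finite dimensional distributions converge by the preceding section. For tightness we use the classical Ottaviani argument.

The $\phi$-coefficients are subadditive over independent copies (see \cite[Chapter 6]{Br}), so those of $\{\tilde F_n\}$ are at most $\ell\phi(\cdot)$. Fix $m$ with $\ell\phi(m)\le1/4$, and let $y\geq2\|F\|_*|J|^{1/2}$. Suppose that the absolute value of the initial partial sums over $J$ first exceeds $3y$ at the index $k$. With conditional probability at least $1/2$, the sum over the indices $n\geq k+m$ in $J$ is then at most $y$ in absolute value. Therefore
\begin{equation}\label{Ott}
P(\tilde M_J>6y)\le2P(|\tilde S_J|>y)+2P\big(m\max_{J}|\tilde F_n|>y\big).
\end{equation}
It follows that $P(\tilde M_J>y)\le C|J|/y^2$ for all $y>0$, so the second part of Proposition \ref{Small} applies.

Fix $x>0$, and cut $[1,N]$ into consecutive intervals $J$ of length $\lceil\del N\rceil$, the last one possibly shorter. We must show that
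\[
\lim_{\del\to0}\limsup_{N\to\infty}P\big(\max_JM_J>6x\sqrt N\big)=0 .
\]
Let $\del$ be much smaller than $\del_1$. The intervals which meet $\{\Del<\del_1N\}$ lie in at most $K$ intervals of length $4\del_1N$. Their contribution is small with $\del_1$, by Proposition \ref{Small}.

The other intervals are short. For each of them the laws of $M_J$ and $\tilde M_J$ differ by $o(1)$ in total variation, by (\ref{gap}). Take $y=x\sqrt N$ in (\ref{Ott}). The last term tends to $0$, since the $\tilde F_n$'s have a common square integrable law. By Proposition \ref{Star} with $s=1$, these intervals contribute in the limit at most
\[
2(1+1/\del)P\big(|\sig(F)W(\del)|\geq x\big),
\]
which tends to $0$ with $\del$.\qed

\section{Decoupling for diffeomorphisms}\label{Sec6}
In this section we prove Proposition \ref{Dom} in setting B.

\subsection{Facts from Pesin theory}
Let $d=\dim\Om$, and let $u$ be the number of positive Lyapunov exponents. The entropy is positive, so $u\geq1$. The following facts can be found in \cite{LY} and \cite{BP}.

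There is $\lambda>0$ such that for every small $\ve>0$ the following objects exist. First, there is a measurable function $l\geq1$ with $l(T^{\pm1}y)\le e^\ve l(y)$. Second, at almost every $y$ there is a chart, the composition of a linear map with $\exp_y$. It is defined on the ball of radius $1/l(y)$ in $\bbR^u\times\bbR^{d-u}$, for the maximum of the two Euclidean norms. The chart is Lipschitz with a uniform constant, and its inverse is $l(y)$-Lipschitz. In the charts at $y$ and $Ty$ the derivative of $T$ is $l(y)$-Lipschitz, and at the origin it equals $A_y\oplus B_y$, where
\[
\|A_y^{-1}\|\le e^{-\lambda},\qquad\|B_y\|\le e^\ve .
\]
The local unstable manifold of $y$ is the graph of a $1$-Lipschitz function of the first coordinate.

There is also a measurable partition subordinate to the unstable manifolds. Its conditional measures $P_y$ have positive continuous densities with respect to the leaf volume $\vol$. We write $W^u(y,s)$ for the ball of radius $s$ around $y$ in its leaf.

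Put $\vr=e^{-\theta r}$. In case (i) we take $\theta=\min(\lambda/2,c_1/(5d+5))$, with $c_1$ from (\ref{EM}). In case (ii) we take $\theta\le\lambda/2$ smaller than the absolute values of all the exponents. Let $\ve\le\theta/(10H)$.

Choose $G$ with $P(G)>0.95$ and constants $C,s_0$ so that the following holds for $y\in G$. We have $l(y)\le C$. The ball $W^u(y,s_0)$ lies in the local unstable manifold and in the atom of $y$, and the density of $P_y$ on it lies in $[1/C,C]$. Finally, $\dist(T^{-k}x,T^{-k}y)\le Ce^{-\lambda k/2}$ for all $x\in W^u(y,s_0)$ and $k\geq0$.

\begin{lemma}\label{Vol}
Let $\cJ_n(y)=\prod_{j<n}|\det A_{T^jy}|$. Let $r$ be large, $y\in G$ and $r\le n\le Hr$.

(a) Let $(s,t)=(\vr^3,\vr^2)$ or $(s,t)=(\vr^2,\vr)$. Then the set
\[
R(y,n,s,t)=\{z:\dist(z,y)\le s,\ \dist(T^jz,T^jy)\le t\text{ for }0\le j\le n\}
\]
has measure at least $s^{d-u}t^u/(C\cJ_n(y))$.

(b) If $T^ny\in G$, then the set of $x\in W^u(y,s_0)$ with $\dist(T^jx,T^jy)\le2\vr$ for $0\le j\le n$ has leaf volume at most $C\vr^u/\cJ_n(y)$.
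\end{lemma}
\begin{proof}
Along the orbit $l\le C\vr^{-1/10}$. Hence, on the balls of radius $\vr^{1/2}$ in the charts, the derivative of $T$ is within $\varsigma=C\vr^{2/5}$ of $A\oplus B$.

Consider a $1$-Lipschitz graph in this region over a centered ball of $\bbR^u$. Its image contains a $1$-Lipschitz graph over the same ball. The induced map of the first coordinate is injective, with Jacobian $|\det A|(1+O(\varsigma))$. Since $n\varsigma\to0$, the Jacobian of $n$ such steps lies between $\cJ_n(y)/2$ and $2\cJ_n(y)$.

(a) Let $b$ be a small constant. Start from the graph of a constant $v$, $|v|\le bs$, over $\{|w|\le bt\}$, and let $g_j$ be its successive graph transforms. The point $(w,g_j(w))$ whose image has first coordinate $0$ satisfies $|w|\le2\varsigma|g_j(0)|$. Thus $|g_{j+1}(0)|\le e^{2\ve}|g_j(0)|$, and
\[
|g_j|\le bse^{2\ve n}+bt\le2bt .
\]
The initial points $(w,v)$ which are mapped to the $n$-th graph have $w$-volume at least $t^u/(C\cJ_n(y))$. The cone $\{|w|\geq|v|\}$ is forward invariant, and in it $|w|$ grows by a factor at least $e^{\lambda/2}$ in each step. So these points satisfy
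\[
|w|\le\max(|v|,e^{-\lambda n/2}bt)\le bs .
\]
If $b$ is small they belong to $R(y,n,s,t)$, and it remains to integrate over $v$.

(b) The iterates of these points have coordinates at most $C\vr^{9/10}\le\vr^{1/2}$, and they lie on the graph transforms of the local unstable manifold. At time $n$ the coordinates are at most $C\vr$, because $T^ny\in G$. The Jacobian estimate gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{Dom}}
Let $\Om_r$ be the set of $y$ such that, for all $|k|\le Hr$, the closed $\vr$-ball around $T^ky$ lies in one cell of $\eta_r$. For large $r$ we have $P(\Om_r^c)\le1/r$.

Let $A^-$ and $A^+$ be level sets of $Y$ and of $Y'$, and put
\[
D=G_r\cap\Om_r\cap A^-\cap A^+ .
\]
Since $Y$ and $Y'$ take finitely many values, it suffices to prove that $P(D)\le CP(A^-)P(A^+)$. We claim that for a suitable radius $s\le s_0/4$,
\begin{equation}\label{leaf}
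\vol(D\cap W^u(y,2s))\le Cs^uP(A^+)\qquad\text{for all }y\in D.
\end{equation}

Assume this for the moment. The measure $dP_y(x)\,dP(y)$ is symmetric in $x$ and $y$, and so
\[
P(D)\le Cs^{-u}\int_DP_y(W^u(y,s))\,dP(y)=Cs^{-u}\int P_x(D\cap W^u(x,s))\,dP(x).
\]
Suppose that $D\cap W^u(x,s)$ contains a point $y$. Then $\dist(T^{-k}x,T^{-k}y)\le\vr$ for $k\geq2r$, and so $x\in A^-$. Moreover $P_x=P_y$ and $W^u(x,s)\subset W^u(y,2s)$. By (\ref{leaf}) the last integral is at most $Cs^uP(A^-)P(A^+)$, as required.

\emph{Proof of (\ref{leaf}) in case (i).} Take $2s=\vr^3$. Let $\{y_a\}$ be a maximal subset of $D\cap W^u(y,2s)$ such that
\[
\max_{0\le j\le Hr}\dist(T^jy_a,T^jy_b)>2\vr\qquad\text{for }a\ne b .
\]
By Lemma \ref{Vol}(b), the left hand side of (\ref{leaf}) is at most $C\vr^u\sum_a1/\cJ_{Hr}(y_a)$. Set
\[
R_a'=R(y_a,r,\vr^3,\vr^2),\qquad R_a=R(T^ry_a,Hr-r,\vr^2,\vr).
\]
The sets $R_a'\times R_a$ are pairwise disjoint by the choice of the $y_a$'s. By Lemma \ref{Vol}(a),
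\[
P(R_a')P(R_a)\geq\vr^{5d-2u}/(C\cJ_{Hr}(y_a)).
\]
If $(z',z)\in R'_a\times R_a$, then $z\in T^rA^+$, because $y_a\in\Om_r\cap A^+$. Also
\[
z'\in B(y,2\vr^3)\cap T^{-r}B(z,2\vr^2),
\]
where $B$ denotes closed balls in $\Om$. Apply (\ref{EM}) to Lipschitz majorants of the indicators of these two balls. It shows that the last set has measure at most
\[
C\vr^{5d}+Ce^{-c_1r}\vr^{-5}\le C'\vr^{5d}.
\]
By Fubini's theorem $\sum_aP(R_a')P(R_a)\le C\vr^{5d}P(A^+)$. Hence $\sum_a1/\cJ_{Hr}(y_a)\le C\vr^{2u}P(A^+)$, and (\ref{leaf}) follows.

\emph{Proof of (\ref{leaf}) in case (ii).} Here $s$ is a small constant. We may assume that $G$ is a compact subset of a Pesin block. The absolute continuity theorem for stable manifolds (see \cite{BP}) says the following. If $y,y'\in G$ are within distance $s$, then the holonomy along local stable manifolds maps $G\cap W^u(y,2s)$ injectively into $W^u(y',s_0)$, with Jacobian at least $1/C$.

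For large $r$ the holonomy maps $D$ into $A^+$, since stable manifolds contract. Thus
\[
P_{y'}(A^+)\geq C^{-2}\vol(D\cap W^u(y,2s)).
\]
We integrate this over $y'\in G\cap B(y,s)$. The measure of this set is bounded below for $y$ in the support of $P|_G$, and we may replace $G$ by this support. This proves (\ref{leaf}).\qed

\section{Applications and examples}\label{Sec7}
\subsection{Markov chains and intermittent maps}
A stationary aperiodic positive Harris recurrent Markov chain is absolutely regular (see \cite[Chapter 21]{Br}). So Theorem \ref{Main} applies to it with no condition on the return times. The following lemma helps to verify Assumption \ref{Spec} when the covariances are not square summable.

\begin{lemma}\label{Lp}
If $f\in L^2(\cF_0)$ is centered and $\|\bbE[f|\cF_{-n}]\|_2^2=O(n^{-\gamma})$, then $\varphi_f\in L^p$ whenever $0\le1-1/p<\gamma$.
\end{lemma}
\begin{proof}
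Let $A_k$ be the part of $A_f$ with frequencies $-2^{k+1}<j\le-2^k$. Then $\|A_k\|_2\le C2^{-k\gamma/2}$ and $\|A_k\|_\infty\le2^{k/2}\|A_k\|_2$. Hence $\|A_k\|_{2p}\le C2^{k(1-1/p-\gamma)/2}$, which is summable.
\end{proof}

For $0<\alpha<1$ consider the map which equals $x(1+2^\alpha x^\alpha)$ on $[0,\frac12)$ and $2x-1$ on $[\frac12,1]$, with its absolutely continuous invariant probability. Let $\{\xi_n\}$ be the two sided stationary extension of its itinerary process. We use the following facts from \cite{LSV} and \cite{You}.

The system is mixing, and cylinders of length $n$ have diameter $O(n^{-1/\alpha})$. The transfer operator $\mathcal L$ satisfies $\|\mathcal L^nf\|_1=O(n^{1-1/\alpha})$ for centered Lipschitz $f$. Distortion is bounded on the cylinders which end with the right branch.

The last fact gives $\beta(1)<1$. By Berbee's zero-one law \cite{Ber}, a mixing stationary sequence with this property is absolutely regular. Next,
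\[
\|\bbE[f|\cF_{n,\infty}]\|_2^2\le\|f\|_\infty\|\mathcal L^nf\|_1 ,
\]
so Lemma \ref{Lp} applies in reversed time with $\gamma=1/\alpha-1$. By Theorem \ref{Main}, any product of $\ell$ centered Lipschitz functions satisfies the CLT when
\[
\alpha<\ell/(\ell+1).
\]
In contrast, for $\alpha>1/2$ the ordinary sums of a centered Lipschitz $f$ with $f(0)\ne0$ have non-Gaussian stable limits \cite{Gou}.

\subsection{Sharpness of the assumptions}\label{Sharp}
Cut $\bbZ$ into \emph{runs} by a stationary aperiodic renewal process. To each run attach, independently, a fair sign and two uniform points $U,V$ of $\bbR/\bbZ$. For $t$ in the run let $X_t$ be its sign and let $\theta_t=U+tV$. Together with $V$ and the time to the next renewal, these form a stationary Markov chain $\{\xi_t\}$. The $\theta_t$'s are uniform and pairwise independent.

Suppose that the tail of the run length is of order $n^{-1-\gamma}$. Then $0$ and $k\geq1$ lie in the same run with probability $p(k)\asymp k^{-\gamma}$. The renewal estimates in \cite{You} give $\beta(n)=O(n^{-\gamma})$.

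\emph{The exponents are optimal.} Take $\gamma=1/\ell$ and $F_n=X_nX_{2n}\cdots X_{\ell n}$. Then $\sum\beta(n)^{\ell+\ve}<\infty$ for all $\ve>0$. By Lemma \ref{Lp}, the sum in Assumption \ref{Spec} can be made arbitrarily close to $1$.

Let $Q_N$ be the number of pairs $n,n'\le N$ such that $in$ and $in'$ lie in one run for every $i\le\ell$. Apply Furstenberg's theorem for weakly mixing systems \cite{Fur} to each fixed value of $n'-n$. Since $\sum_k\prod_ip(ik)=\infty$, we get $Q_N/N\to\infty$ in probability.

Given the runs, $S_{[1,N]}$ is a polynomial of degree at most $\ell$ in independent signs, with second moment at least $Q_N$. The Bonami and Paley--Zygmund inequalities give $P(S_{[1,N]}^2\geq Q_N/2)\geq9^{-\ell}/4$. So $\cS_N(1)$ is not tight.

\emph{Assumption \ref{Sep} cannot be dropped.} Take $\gamma<1/2$ and
\[
F_n=\cos(2\pi\theta_{n^2})\cos(4\pi\theta_{n^2+n})\cos(2\pi\theta_{n^2+2n}).
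\]
The three factors have constant spectral densities. However $\bbE F_n=p(2n)/4$, so $\bbE S_{[1,N]}\asymp N^{1-\gamma}$. For $n'\geq n+2$ the covariance of $F_n$ and $F_{n'}$ is $O((n'(n'-n-1))^{-\gamma})$. Thus $\bbE S_{[1,N]}^2=O(N^{2-2\gamma})$, and by the Paley--Zygmund inequality $\cS_N(1)$ is not tight.

\emph{Absolute regularity cannot be replaced by the $K$-property.} Take independent chains as above, indexed by $j\geq1$, with geometric run lengths of mean $N_j=2^{8j}$. Their product has trivial tail. Let $q_1=n$, $q_2=2n$ and
\[
f_1=\sum_j2^{-j}\cos(4\pi\theta^{(j)}_0),\qquad f_2=\sum_j2^{-j}\cos(2\pi\theta_0^{(j)}).
\]
These functions are bounded and have constant spectral densities.

For $N=N_j$ write $S_{[1,N]}=4^{-j}S'+S''+S'''$. Here $S'$ involves only the $j$-th chain, $S''$ involves only the other chains, and the cross terms satisfy $\|S'''\|_2=O(\sqrt N)$. With probability tending to $e^{-2}$ the interval $[1,2N]$ lies in one run of the $j$-th chain. On this event $S'-\frac N2\cos(2\pi U)$ is bounded in probability. So each of the events $\{S'\geq N/4\}$ and $\{S'\le-N/4\}$ has probability bounded below. Since $S''$ is independent of $S'$ and $4^{-j}\sqrt{N_j}\to\infty$, the sequence $\cS_{N_j}(1)$ is not tight.

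\begin{thebibliography}{99}
\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge Univ. Press, 2007.
\bibitem{Ber} H. Berbee, \emph{Random Walks with Stationary Increments and Renewal Theory}, Math. Centrum, Amsterdam, 1979.
\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. 141 (2020).
\bibitem{Br89} R. C. Bradley, \emph{A stationary, pairwise independent, absolutely regular sequence for which the central limit theorem fails}, Probab. Theory Related Fields 81 (1989).
\bibitem{Br} R. C. Bradley, \emph{Introduction to Strong Mixing Conditions}, Kendrick Press, 2007.
\bibitem{BM} P. Breuer and P. Major, \emph{Central limit theorems for non-linear functionals of Gaussian fields}, J. Multivariate Anal. 13 (1983).
\bibitem{CC} G. Cohen and J.-P. Conze, \emph{The CLT for rotated ergodic sums and related processes}, Discrete Contin. Dyn. Syst. 33 (2013).
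\bibitem{DKR} D. Dolgopyat, A. Kanigowski and F. Rodriguez Hertz, \emph{Exponential mixing implies Bernoulli}, Ann. of Math. 199 (2024).
\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Anal. Math. 31 (1977).
\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969).
\bibitem{Gou} S. Gou\"ezel, \emph{Central limit theorem and stable laws for intermittent maps}, Probab. Theory Related Fields 128 (2004).
\bibitem{Haf} Y. Hafouta, \emph{A functional CLT for nonconventional polynomial arrays}, Discrete Contin. Dyn. Syst. 40 (2020).
\bibitem{HK} Y. Hafouta and Yu. Kifer, \emph{Nonconventional polynomial CLT}, Stochastics 89 (2017).
\bibitem{book} Y. Hafouta and Yu. Kifer, \emph{Nonconventional Limit Theorems and Random Dynamics}, World Scientific, 2018.
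\bibitem{HS} H. Helson and D. Sarason, \emph{Past and future}, Math. Scand. 21 (1967).
\bibitem{IR} I. A. Ibragimov and Yu. A. Rozanov, \emph{Gaussian Random Processes}, Springer, 1978.
\bibitem{Kif} Yu. Kifer, \emph{Nonconventional limit theorems}, Probab. Theory Related Fields 148 (2010).
\bibitem{KV} Yu. Kifer and S. R. S. Varadhan, \emph{Nonconventional limit theorems in discrete and continuous time via martingales}, Ann. Probab. 42 (2014).
\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms I}, Ann. of Math. 122 (1985).
\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999).
\bibitem{McL} D. L. McLeish, \emph{Dependent central limit theorems and invariance principles}, Ann. Probab. 2 (1974).
\bibitem{PW} M. Peligrad and W. B. Wu, \emph{Central limit theorem for Fourier transforms of stationary processes}, Ann. Probab. 38 (2010).
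\bibitem{Pes} Ya. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977).
\bibitem{You} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999).
\bibitem{Tails} \emph{Exponentially mixing SRB measures with exponential Pesin tails are exponentially mixing of all orders}, preprint, arXiv:2612.36292 (2026).
\end{thebibliography}
\end{document}
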